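\documentclass[a4paper]{amsart}

\usepackage{times,amssymb,a4wide}

\swapnumbers

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\left<#1\right>}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dx}{\,\mathrm{d}x}

\begin{document}

\title[Iterates of Volterra Operators by Majorisation]%
{Iterates of Volterra Operators on $L^p(0,1)$:\\ A Short Proof by Majorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $k(t)=t^rf(t)$ be integrable on $(0,1)$, with $r>-1$, $f(0)\neq0$ and
  $f$ differentiable at $0$. A theorem of Eveson describes the powers of the
  operator
  $$(V_ku)(t)=\int_0^t k(t-s)u(s)\ds$$
  on $L^p(0,1)$, $1\leq p\leq\infty$: they are asymptotically equal to explicit
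  operators of rank $1$, which determine their norms and an asymptotically
  extremal sequence. We give a short proof of the whole theorem, by factorising
  a difference of two $n$th powers and comparing kernels through their
  indefinite integrals. The associated limit theorem for sums of random
  variables follows from the same estimate.
\end{abstract}

\maketitle

\section{Introduction}

The study of $\|V^n\|$, where $V$ is indefinite integration on $L^2(0,1)$, led
Lao and Whitley~\cite{LW97} to conjecture that $n!\|V^n\|\to1/2$. Proofs were
found by Kershaw~\cite{Kershaw99}, Little and Reade~\cite{LR98} and
Thorpe~\cite{Thorpe98}. Eveson treated general convolution kernels, first on
$L^2$~\cite{Eveson03} and then on every $L^p$~\cite{Eveson05}. Explicit bounds
were later given by B\"ottcher and D\"orfler~\cite{BD09} for the powers of $V$,
and by Adell and Gallardo-Guti\'errez~\cite{AG07} for the Riemann-Liouville
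operators on $L^p$; neither result concerns general kernels. Asymptotics for
kernels with some smoothness near the origin are also studied in the thesis of
Potts~\cite{Potts12}, of which we have seen only the abstract.

Our subject is the main result of~\cite{Eveson05}, which appears below as
Theorem~\ref{thm:main}. It allows a kernel $k(t)=t^rf(t)$ to be replaced, for
large $n$, by
$$h(t)=f(0)t^r\e^{\mu t},\qquad \mu=f'(0)/f(0),$$
and then allows $V_h^n$ to be replaced by an operator of rank $1$. One
consequence is that
$$\|V_k^n\|_p\sim
  \frac{C_p(|f(0)|\Gamma(r+1))^n\e^{\mu}}{\Gamma((r+1)n+1)},$$
with $C_p$ as in Section~\ref{sec:notation}.

The difficulty lies in the first replacement, since away from $0$ the kernel may
be unbounded and may change sign. The argument of~\cite{Eveson05}, the only
proof in this generality known to us, begins with a decay estimate for
convolution powers. From this and a binomial expansion it derives a localisation
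principle, which is used to exchange $k$ for a family of modified kernels; these
are then squeezed between two power-exponential kernels. We omit all of these
steps and use the identity
\begin{equation}\label{eq:factor}
  k^{*n}-h^{*n}=(k-h)*\sum_{j=0}^{n-1}k^{*j}*h^{*(n-1-j)},
\end{equation}
in which zeroth powers are left out. The single factor $k-h$ supplies all the
smallness required, so the other factors need only a crude upper bound. Such a
bound may fail pointwise, but it always holds after one integration, and that is
enough. The second replacement is reduced to one application of Young's
inequality. Section~\ref{sec:large} recovers the probabilistic application and
notes some further consequences of the proof.

The kernel $h$, the rank $1$ operators, the extremal functions and the use of
the inequality $x^m\leq\e^{m(x-1)}$ are all taken from~\cite{Eveson05}, although
no result of that paper is assumed. For probability densities, comparison of
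indefinite integrals is the usual stochastic order, whose stability under
convolution is classical~\cite[Section~1.A]{SS07}. The telescoping
identity~\eqref{eq:factor} is familiar from Lindeberg's proof of the central
limit theorem. Our contribution is to combine these two devices in
Lemma~\ref{lem:powers}.

\section{Notation}
\label{sec:notation}

Fix conjugate exponents $p,q\in[1,\infty]$, and put $C_p=p^{-1/p}q^{-1/q}$ for
$1<p<\infty$ and $C_1=C_\infty=1$. Both the norm of a function in $L^p(0,1)$ and
that of an operator on $L^p(0,1)$ are written $\|\cdot\|_p$, and
$\ip{u,v}=\int_0^1uv$. Kernels are real-valued until Section~\ref{sec:large}.

The product $(u*v)(t)=\int_0^tu(t-s)v(s)\ds$ makes $L^1(0,1)$ a commutative
algebra, in which $u^{*n}$ is the $n$th power of $u$. Thus $V_ku=k*u$ and
$V_k^n=V_{k^{*n}}$. We need Young's inequality in the following form: for
$w\in L^1(-1,1)$, the operator on $L^p(0,1)$ with integral kernel $w(t-s)$ has
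norm at most $\int_{-1}^1|w|$. In particular $\|V_k\|_p\leq\|k\|_1$.

For operators, $A_n\sim B_n$ means that $\|A_n-B_n\|_p=o(\|A_n\|_p)$. Non-zero
functions $u_n$ are \emph{asymptotically extremal} for $(A_n)$ if
$\|A_nu_n\|_p\sim\|A_n\|_p\|u_n\|_p$. By the triangle inequality, asymptotically
equal sequences of operators have asymptotically equal norms and the same
asymptotically extremal sequences.

Finally, let $e_\lambda(t)=\e^{\lambda t}$ and, for $b>0$, let
$\phi_b(t)=t^{b-1}/\Gamma(b)$. The beta integral and the definition of
convolution give
\begin{equation}\label{eq:rules}
  \phi_b*\phi_{b'}=\phi_{b+b'},\qquad
  \int_0^t\phi_b=\phi_{b+1}(t)=\frac tb\,\phi_b(t),\qquad
  (e_\lambda u)*(e_\lambda v)=e_\lambda(u*v).
\end{equation}

\section{Power-exponential kernels}
\label{sec:power-exponential}

By~\eqref{eq:rules}, $(e_\mu\phi_a)^{*n}=e_\mu\phi_{an}$, so for these kernels it
suffices to study $e_\mu\phi_b$ when $b$ is large. Fix $\mu\in\R$ and define
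operators of rank $1$ by
\begin{equation}\label{eq:R}
  R_bu=\frac{\e^{1-b}}{\Gamma(b)}\ip{u,e_{-\lambda}}e_\lambda,
  \qquad\text{where }\lambda=b-1+\mu.
\end{equation}

\begin{lem}\label{lem:rank-1}
  For $b>1$,
  $$\|V_{e_\mu\phi_b}-R_b\|_p\leq\frac{\e^{|\mu|}}{(b-1)\Gamma(b+1)},$$
  and $\|R_b\|_p\sim C_p\e^\mu/\Gamma(b+1)$ as $b\to\infty$.
\end{lem}
\begin{proof}
  Write $m=b-1$ and $x_+=\max(x,0)$. The operator
  $\Gamma(b)(R_b-V_{e_\mu\phi_b})$ has integral kernel $w(t-s)$, where
  $w(x)=\e^{\mu x}(\e^{m(x-1)}-x_+^m)$. Since $x_+\leq\e^{x-1}$,
  $$\int_{-1}^1|w|\leq\e^{|\mu|}\int_{-1}^1\bigl(\e^{m(x-1)}-x_+^m\bigr)\dx
    \leq\e^{|\mu|}\left(\frac1m-\frac1{m+1}\right)=\frac{\e^{|\mu|}}{(b-1)b},$$
  and Young's inequality gives the first assertion.

  As $\lambda\to\infty$ we have $\|e_{-\lambda}\|_p\sim(p\lambda)^{-1/p}$ for
  finite $p$, while $\|e_{-\lambda}\|_\infty=1$. Also
  $\|e_\lambda\|_p=\e^\lambda\|e_{-\lambda}\|_p$, by the substitution
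  $t\mapsto1-t$. Hence
  \[\|R_b\|_p=\frac{\e^\mu}{\Gamma(b)}\|e_{-\lambda}\|_p\|e_{-\lambda}\|_q
    \sim\frac{C_p\e^\mu}{\lambda\Gamma(b)}\sim\frac{C_p\e^\mu}{\Gamma(b+1)}.
    \qedhere\]
\end{proof}

\section{General kernels}

For $u,v\in L^1(0,1)$ with $v\geq0$, write $u\preceq v$ if
$$\int_0^t|u|\leq\int_0^tv\qquad\text{for all }t\in[0,1];$$
equivalently, $1*|u|\leq1*v$. Such relations can be added, they remain true when
$v$ is increased pointwise, and they imply $\|u\|_1\leq\|v\|_1$. They can also
be convolved.

\begin{lem}\label{lem:order}
  If $u_1\preceq v_1$ and $u_2\preceq v_2$, then $u_1*u_2\preceq v_1*v_2$.
\end{lem}
\begin{proof}
  Convolution with a non-negative function preserves inequalities, so
  \[1*|u_1*u_2|\leq(1*|u_1|)*|u_2|\leq(1*v_1)*|u_2|
    =v_1*(1*|u_2|)\leq1*v_1*v_2.\qedhere\]
\end{proof}

\begin{lem}\label{lem:powers}
  Let $h=e_\mu\phi_a$, where $a>0$, and let $k\in L^1(0,1)$ satisfy
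  $\int_0^t|k-h|=o(t^{a+1})$ as $t\to0$. Then
  $$\Gamma(an+1)\,\|k^{*n}-h^{*n}\|_1\to0\qquad\text{as }n\to\infty.$$
\end{lem}
\begin{proof}
  The ratio $\rho(t)=\int_0^t|k-h|\big/\phi_{a+2}(t)$ is continuous on $(0,1]$
  and tends to $0$ at $0$, so it is bounded by some $B$. This says that
  $k-h\preceq B\phi_{a+1}$. With $M=|\mu|+B/a$ we have
  $$|h(t)|+B\phi_{a+1}(t)\leq\bigl(\e^{|\mu|t}+Bt/a\bigr)\phi_a(t)
    \leq\e^{Mt}\phi_a(t),$$
  and therefore
  \begin{equation}\label{eq:crude}
    h\preceq e_M\phi_a,\qquad k\preceq e_M\phi_a.
  \end{equation}
  Next, let $\eps>0$. Since $\rho$ is bounded, and is less than $\eps$ near $0$,
  there is a $K\geq0$ such that $\rho(t)\leq\eps+Kt/(a+2)$ on $(0,1]$.
  By~\eqref{eq:rules}, this says that
  \begin{equation}\label{eq:fine}
    k-h\preceq\eps\phi_{a+1}+K\phi_{a+2}.
  \end{equation}

  Let $n\geq2$. By~\eqref{eq:crude} and Lemma~\ref{lem:order}, each of the $n$
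  terms of the sum in~\eqref{eq:factor} satisfies
  $$k^{*j}*h^{*(n-1-j)}\preceq e_M\phi_{a(n-1)}\leq\e^M\phi_{a(n-1)}.$$
  Adding these and convolving with~\eqref{eq:fine} gives
  $$k^{*n}-h^{*n}\preceq n\e^M(\eps\phi_{an+1}+K\phi_{an+2}).$$
  As $\|\phi_b\|_1=1/\Gamma(b+1)$, we obtain
  \begin{equation}\label{eq:bound}
    \Gamma(an+1)\,\|k^{*n}-h^{*n}\|_1
    \leq\frac{n\e^M}{an+1}\left(\eps+\frac{K}{an+2}\right).
  \end{equation}
  The right-hand side tends to $\e^M\eps/a$, and $M$ does not depend on $\eps$.
\end{proof}

The two estimates now combine to give Eveson's theorem.

\begin{thm}\label{thm:main}
  Let $k(t)=t^rf(t)$ belong to $L^1(0,1)$, where $r>-1$, $f(0)\neq0$ and $f$ is
  differentiable at $0$. Put
  $$a=r+1,\qquad c=f(0)\Gamma(a),\qquad\mu=f'(0)/f(0),\qquad
    h(t)=f(0)t^r\e^{\mu t},$$
  and define $R_b$ by~\eqref{eq:R}. Then, for each $p\in[1,\infty]$,
  $$V_k^n\sim V_h^n\sim c^nR_{an}\quad\text{on }L^p(0,1),\qquad
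    \|V_k^n\|_p\sim\frac{C_p|c|^n\e^\mu}{\Gamma(an+1)}$$
  as $n\to\infty$. Moreover, whenever $g(n)\to\infty$, the functions
  $$u_n(t)=\begin{cases}
             \e^{-g(n)nt}            & \text{ if } p=1 \\
             \e^{-(an-1+\mu)t/(p-1)} & \text{ if } 1<p<\infty \\
             1                       & \text{ if } p=\infty
           \end{cases}$$
  are asymptotically extremal for $(V_k^n)$.
\end{thm}
\begin{proof}
  Dividing $k$ and $h$ by $c$, we may suppose that $c=1$, so that
  $h=e_\mu\phi_a$. The functions $f$ and $f(0)e_\mu$ have the same value and
  derivative at $0$, so $k(t)-h(t)=o(t^a)$ and Lemma~\ref{lem:powers} applies.
  That lemma, with Young's inequality, and Lemma~\ref{lem:rank-1} show
  respectively that
  $$\|V_k^n-V_h^n\|_p\qquad\text{and}\qquad\|V_h^n-R_{an}\|_p$$
  are $o(1/\Gamma(an+1))$. Since $\|R_{an}\|_p\sim C_p\e^\mu/\Gamma(an+1)$, the
  asymptotic equalities and the norm formula follow.

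  It remains to check that $(u_n)$ is asymptotically extremal for $(R_{an})$.
  With $\lambda=an-1+\mu$,
  \begin{equation}\label{eq:extremal}
    \frac{\|R_{an}u_n\|_p}{\|R_{an}\|_p\|u_n\|_p}
    =\frac{|\ip{u_n,e_{-\lambda}}|}{\|u_n\|_p\|e_{-\lambda}\|_q}.
  \end{equation}
  For $p>1$ we have $u_n=(e_{-\lambda})^{q-1}$, so H\"older's inequality is an
  equality and the ratio is $1$. For $p=1$ and large $n$ it equals
  $\|e_{-\beta-\lambda}\|_1/\|e_{-\beta}\|_1$, where $\beta=g(n)n$. This is
  asymptotic to $\beta/(\beta+\lambda)$, which tends to $1$.
\end{proof}

The statement corrects two slips in the arXiv version
of~\cite[Theorem~4.3]{Eveson05}. There $k'(0)/k(0)$ is written for $f'(0)/f(0)$
in the extremal sequence, and the factor $f(0)^n$ is missing from the rank $1$
operators.

\section{Further remarks: sums of random variables and extensions}
\label{sec:large}

The results of~\cite[Section~5]{Eveson05} can be read directly from
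Lemma~\ref{lem:powers}, without any reference to operators.

\begin{cor}
  With the hypotheses and notation of Theorem~\ref{thm:main},
  $$\|k^{*n}\|_1\sim\frac{|c|^n\e^\mu}{\Gamma(an+1)}.$$
  If $k$ is the restriction of a probability density on $(0,\infty)$, and
  $X_1,X_2,\dots$ are independent with that density, then the same formula holds
  for $\mathbf{P}(X_1+\dots+X_n\leq1)$.
\end{cor}
\begin{proof}
  Take $c=1$ as before. By Lemma~\ref{lem:powers} we may replace $k$ by $h$, and
  $$\Gamma(an+1)\|h^{*n}\|_1=\int_0^1an\,t^{an-1}\e^{\mu t}\dt
    =\int_0^1\exp\bigl(\mu x^{1/(an)}\bigr)\dx\to\e^\mu.$$
  In the probabilistic case, the density of the sum agrees with $k^{*n}$ on
  $(0,1)$.
\end{proof}

The proof of Theorem~\ref{thm:main} gives a little more than was stated. First,
differentiability was used only to obtain $\int_0^t|k-h|=o(t^{r+2})$. The
conclusions therefore hold for every $k\in L^1(0,1)$ which satisfies this
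condition with $h=ce_\mu\phi_a$ for some $c\neq0$ and $\mu$.

Secondly, if $f(t)=f(0)+f'(0)t+O(t^2)$, then $\rho(t)=O(t)$ and we may take
$\eps=0$ in~\eqref{eq:fine} and~\eqref{eq:bound}. Together with
Lemma~\ref{lem:rank-1}, this shows that the relative errors in
$V_k^n\sim V_h^n\sim c^nR_{an}$ are $O(1/n)$.

Finally, $f$ may be complex-valued, provided that $\e^\mu$ is replaced by
$|\e^\mu|$ in the norm formulae. The two error estimates are unchanged, and the
norms of $e_{\pm\lambda}$ depend only on $\operatorname{Re}\lambda$. The
numerator in~\eqref{eq:extremal} is the modulus of the integral of an
exponential, and since $|\lambda|\sim\operatorname{Re}\lambda$ it is asymptotic
to its value for the real parameter $\operatorname{Re}\mu$. The ratio therefore
still tends to $1$.

\begin{thebibliography}{10}

\bibitem{AG07}
J.~A. Adell and E.~A. Gallardo-Guti\'errez, \emph{The norm of the
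Riemann-Liouville operator on $L^p[0,1]$: a probabilistic approach}, Bull. London
Math. Soc. \textbf{39} (2007), 565--574.

\bibitem{BD09}
A.~B\"ottcher and P.~D\"orfler, \emph{On the best constants in inequalities of
the Markov and Wirtinger types for polynomials on the half-line}, Linear Algebra
Appl. \textbf{430} (2009), 1057--1069.

\bibitem{Eveson03}
S.~P. Eveson, \emph{Norms of iterates of Volterra operators on $L^2$},
J. Operator Theory \textbf{50} (2003), 369--386.

\bibitem{Eveson05}
S.~P. Eveson, \emph{Asymptotic behaviour of iterates of Volterra operators on
$L^p(0,1)$}, Integral Equations Operator Theory \textbf{53} (2005), 331--341;
arXiv:math/0409516.

\bibitem{Kershaw99}
D.~Kershaw, \emph{Operator norms of powers of the Volterra operator},
J. Integral Equations Appl. \textbf{11} (1999), 351--362.

\bibitem{LW97}
N.~Lao and R.~Whitley, \emph{Norms of powers of the Volterra operator}, Integral
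Equations Operator Theory \textbf{27} (1997), 419--425.

\bibitem{LR98}
G.~Little and J.~B. Reade, \emph{Estimates for the norm of the $n$th indefinite
integral}, Bull. London Math. Soc. \textbf{30} (1998), 539--542.

\bibitem{Potts12}
T.~Potts, \emph{Properties of convolution operators on $L^p(0,1)$}, Ph.D. thesis,
University of York, 2012.

\bibitem{SS07}
M.~Shaked and J.~G. Shanthikumar, \emph{Stochastic orders}, Springer, New York,
2007.

\bibitem{Thorpe98}
B.~Thorpe, \emph{The norm of powers of the indefinite integral operator on
$(0,1)$}, Bull. London Math. Soc. \textbf{30} (1998), 543--548.

\end{thebibliography}

\end{document}
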